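# Full Surplus Extraction from Samples via Peer Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of selling to bidders with correlated types when the seller does not know the prior and only holds samples from it. A seller who knows the prior can extract the full surplus. From samples, this was known to be possible when the prior is one of finitely many candidates, using a number of samples that grows with the number of candidates. We solve the problem for infinite families of priors in two settings: (1) the number of samples is fixed; (2) the number of samples is random.

In the first setting, if each bidder has at most $k$ types, then $2k-1$ samples suffice for a Bayesian incentive compatible mechanism to extract the surplus exactly on every compact family of full-rank priors. This number is optimal. Dominant-strategy mechanisms cannot be exact in general, and their sample complexity for losing at most $\varepsilon$ is $\Theta(\sigma^{-1}\log(1/\varepsilon))$, where $\sigma$ measures the correlation. In the second setting, one dominant-strategy mechanism is exact under every full-rank prior, provided only that the number of samples has unbounded support. Our main mechanism uses peer prediction: it scores each report by a point-wise *mutual information* with the other bidders' reports.

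## 1 Introduction

Correlation between bidders is very valuable to a seller. Crémer and McLean [8] showed that, under a rank condition on the prior, she can extract the entire social surplus by adding side bets on the other bidders' reports. The bets are tuned to the exact prior, and this is a standard objection to the result. A basic question is whether it survives when the seller only has samples.

One could estimate the prior and run the mechanism for the estimate. But that mechanism leaves the bidders no slack, so an estimation error can make them refuse to participate, and a safety margin gives up revenue. Fu, Haghpanah, Hartline and Kleinberg [10] instead let the bets depend directly on the samples. If the prior is one of $N$ candidates spanning a linear space of dimension $d$, they extract the full surplus with $N-d+1$ samples. This bound is unlimited as $N$ grows, so it does not cover even a small ball around one prior. For infinite families, the known results are an impossibility near independent priors and approximate guarantees away from them [1]. Our goal is to decide when exact extraction is possible on infinite families, and with how many samples.

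We consider two settings. When the number of samples is fixed, we prove the following.

- With Bayesian incentives, $2k-1$ samples give exact extraction on every compact family of full-rank priors (Theorem 5.1). The count does not depend on the family or on the number of bidders, and $2k-2$ samples do not suffice (Theorem 5.2).
- With more samples, exact extraction needs only bets of the order required for a known prior, and the rank condition can be weakened to convex independence (Theorem 5.3).
- With dominant strategies, exact extraction can fail on every open family. For fixed numbers of bidders and types, $O(\sigma^{-1}\log(1/\varepsilon))$ samples bring the loss down to $\varepsilon$. This is tight already for two bidders with two values (Theorems 5.4 and 5.5).

When the number of samples is random with unbounded support, a single mechanism extracts the full surplus under every prior to which the Crémer–McLean theorem applies (Theorem 6.1).

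Our approach shares its use of peer scores with the work of Chen, Shen and Zheng [6] on buying data. Building on [16, 17], they pay an agent the point-wise mutual information between his report and those of his peers. The data processing inequality makes honesty optimal, and a rank condition makes lies that change the posterior strictly costly. We use a peer score to deter lying in an auction. Two properties are needed. The score must be computable without the prior, so we derive it from Kong's determinant mutual information [13]. It must also have expectation exactly zero for every honest type, so that scaling it up leaves the bidders no rent.

## 2 Related Work

Surplus extraction has been studied with continuous types [19], with uncertainty about beliefs [18], and with beliefs elicited from the bidders themselves [2, 4]. The literature on learning auctions from samples mostly concerns independent values and approximate revenue, e.g. [7]. Our model is that of Fu et al. [10], and the idea of writing bets on the samples is theirs. Their mechanism has dominant strategies, and they show that their sample bound is tight. We show that the dependence on the size of the family disappears with Bayesian incentives. Albert, Conitzer, Lopomo and Stone [1] show that finitely many samples cannot exploit correlation uniformly over a family that accumulates at an independent prior. For sufficiently correlated priors they obtain approximately optimal revenue. We know of no earlier mechanism in this model that is exact on a family with non-empty interior.

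Our main tools belong to *peer prediction* [20, 9, 16, 17, 6]. The statistic in Mechanism 1 is Kong's payment [13] with one task replaced by the live auction. Its Gram-determinant form also appears in [5]. Mechanism 2 subtracts a score computed on an independent draw, as in [9] and the multiple-time mechanism of [6]. Kong [14, 15] and Aznag et al. [3] study which information measures can be estimated without bias, and from how many tasks. Theorem 5.2 is a result of the same kind for auctions. In peer prediction the agents report all the tasks and have no stake in an allocation. Here the samples are trusted, but the score must outweigh the gain from lying and leave no rent.

We also use Chebyshev approximation, which is standard for linear systems [22] and for estimation from few samples [23]. Section 6 combines the construction of Keane and O'Brien [12] with randomized truncation [21].

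## 3 Model

A seller faces $n\ge2$ risk-neutral bidders and chooses from a finite set of outcomes. Bidder $i$ has a type in a finite set $V_i$ of size $k_i\ge2$. Let $k=\max_i k_i$, and let $W_i$ be the set of type profiles of the other bidders. When his type is $v$ and theirs is $w$, bidder $i$ values outcome $o$ at $u_i(o,v,w)\in[0,1]$. Values are *private* if $u_i$ does not depend on $w$. The seller knows the sets $V_i$ and the functions $u_i$.

Types are drawn from a prior $P$ in the simplex $\Delta$ of distributions over type profiles. We write $P_i$ for the prior arranged as a $V_i\times W_i$ matrix. Its row sums are $\pi_i(v)$, and $Q_{i,v}=P_i(v,\cdot)/\pi_i(v)$ is the belief of type $v$.

**Assumption 3.1.** The seller knows only that $P$ lies in a family $\mathcal F\subseteq\Delta$. She holds i.i.d. samples from $P$, which are independent of the bidders' types and hidden from the bidders.

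**Assumption 3.2.** Bidders report only their types. A mechanism maps the reports and the samples to a lottery over outcomes and to payments.

The following are the two conditions of [8].

**Definition 3.1 (Correlation conditions).** A prior has *full rank* if the rows of every $P_i$ are linearly independent. It is *convex independent* if all $\pi_i(v)$ are positive and no belief $Q_{i,v}$ lies in the convex hull of bidder $i$'s other beliefs.

Both conditions define open sets, and the first implies the second. Let $\mathcal F_\sigma$ be the set of priors for which every $P_iP_i^\top$ has all eigenvalues at least $\sigma^2$. Every compact family of full-rank priors lies in $\mathcal F_\sigma$ for some $\sigma\in(0,1)$.

**Example 3.1.** In the *binary auction*, two bidders compete for one item, and each has value $L=1/2$ or $H=1$. Let
$$P_\rho=\frac14\begin{pmatrix}1+\rho&1-\rho\\1-\rho&1+\rho\end{pmatrix},\qquad -1\le\rho\le1 .$$
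The singular values are $1/2$ and $|\rho|/2$, so $P_\rho\in\mathcal F_\sigma$ whenever $|\rho|\ge2\sigma$.

We now list the properties we want. Let $U_i(v,\hat v;P)$ be the expected utility of type $v$ who reports $\hat v$ while the others are truthful. The expectation is over their types, the samples and the mechanism's randomness.

**Definition 3.2 (Incentive compatibility).** A mechanism is *Bayesian incentive compatible* (BIC) on $\mathcal F$ if $U_i(v,v;P)\ge U_i(v,\hat v;P)$ for all $P\in\mathcal F$, all $i,\hat v$, and all $v$ of positive probability. With private values, it is *dominant-strategy incentive compatible* (DSIC) if truthful reporting is optimal for all reports of the others and all realizations of the samples.

**Definition 3.3 (Individual rationality).** A mechanism is *individually rational* (IR) on $\mathcal F$ if $U_i(v,v;P)\ge0$ for all $P\in\mathcal F$, all $i$, and all $v$ of positive probability.

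These constraints hold prior by prior. They therefore also hold for a bidder who is himself unsure which $P\in\mathcal F$ is correct.

**Definition 3.4 (Surplus extraction).** The *loss* of a mechanism at $P$ is the expected optimal welfare minus its expected revenue under truthful reporting. It *extracts the full surplus* on $\mathcal F$ if the loss is zero for all $P\in\mathcal F$.

Let $\mathrm{Ineff}(P)\ge0$ be the expected optimal welfare minus the expected welfare of the mechanism. Then
$$\mathrm{Loss}(P)=\mathrm{Ineff}(P)+\sum_{i}\sum_{v\in V_i}\pi_i(v)\,U_i(v,v;P).\tag{1}$$
So an IR mechanism extracts the full surplus exactly when it is efficient and leaves every type zero utility.

We treat two settings.

**Fixed-size sampling.** The seller holds $T$ samples.

**Random-size sampling.** The seller holds $J$ samples, where $J$ has a known distribution and is independent of everything else. We require payments to have finite expectation for every report profile and every $P\in\mathcal F$.

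## 4 Preliminaries

This section describes what can be computed from samples in expectation, and then introduces our score.

### 4.1 Unbiased Estimation

**Lemma 4.1 ([11]).** The expectation of a statistic of $T$ samples is a homogeneous polynomial of degree $T$ in the entries of $P$. Conversely, every polynomial of degree at most $T$ agrees on $\Delta$ with such an expectation.

For the first claim, sum over the realizations of the samples. For the second, the monomial $P(s_1)\cdots P(s_j)$ is the probability that the first $j$ samples are $s_1,\dots,s_j$.

### 4.2 Mutual Information

Fix a bidder and drop his index, so that $P$ is a $k\times|W|$ matrix. Misreporting replaces $P$ by $SP$ for a column-stochastic matrix $S$. Suppose a differentiable function $I$ satisfies the data processing inequality $I(SP)\le I(P)$. Moving an infinitesimal fraction of row $v$ to row $\hat v$ gives
$$\sum_w P(v,w)\,\frac{\partial I}{\partial P(\hat v,w)}\ \le\ \sum_w P(v,w)\,\frac{\partial I}{\partial P(v,w)} .$$
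Thus the gradient of $I$ is a truthful score. For Shannon mutual information, the gradient is the log-PMI payment of [6, 16], up to an additive constant. It is not a polynomial, so by Lemma 4.1 the seller cannot pay it.

We use instead the determinant mutual information $D(P)=\det(PP^\top)$, which satisfies $D(SP)=\det(S)^2D(P)\le D(P)$. The following statistic estimates a multiple of its gradient.

**Definition 4.1 (Point-wise determinant score).** Write $2k-1$ samples as $(v^2,w^2),\dots,(v^{2k},w^{2k})$. For $a\in V$ and $w\in W$, put $(v^1,w^1)=(a,w)$ and define
$$Z(a,w)=\det\big[\mathbf 1\{v^j=v^{k+l}\}\big]_{j,l=1}^k\cdot\det\big[\mathbf 1\{w^j=w^{k+l}\}\big]_{j,l=1}^k .$$

The score takes values in $\{-1,0,1\}$, and it is non-zero for at most one $a$.

**Lemma 4.2.** For every prior and all $a,v\in V$,
$$\sum_w P(v,w)\,\mathbb E[Z(a,w)]=k!\,(k-1)!\;D(P)\,\mathbf 1\{a=v\}.$$

### 4.3 Deterrent Bets

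The *pay-your-report* mechanism chooses an outcome that maximizes reported welfare and charges each bidder his reported value for it. A *bet* is an additional charge. We call a bet *deterrent* at $P$ if, when the others are truthful, its expectation given the bidder's type is $0$ for a truthful report and at least $2$ for every false report.

**Lemma 4.3.** If every bidder's bet is deterrent at every $P\in\mathcal F$, then pay-your-report with these bets is BIC and IR and extracts the full surplus on $\mathcal F$.

*Proof.* Before the bet, a truthful bidder has utility $0$ and a liar has utility at most $1$. After it, their expected utilities are $0$ and at most $-1$. The outcome is efficient, so the loss is zero by (1). ∎

## 5 Fixed-size Sampling

We begin with Bayesian incentives. Rewarding a bidder with the score of his own report would give him an expected reward that depends on the unknown prior. We therefore charge him the scores of all the types he did *not* report. By Lemma 4.2, this charge has expectation zero unless his true type is among them.

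> **Mechanism 1: Determinant bets.**
>
> (1) Collect reports $\hat v_1,\dots,\hat v_n$ and run pay-your-report.
>
> (2) For each bidder $i$, compute the score $Z_i$ from the first $2k_i-1$ samples.
>
> (3) Charge bidder $i$ the bet $\ 2\sigma^{-2k}\sum_{a\ne\hat v_i}Z_i(a,\hat v_{-i})$.

**Theorem 5.1.** Mechanism 1 uses $2k-1$ samples. It is BIC and IR and extracts the full surplus on $\mathcal F_\sigma$.

The parameter $\sigma$ affects only the size of the bet. Values need not be private, and truthful reporting is a strict equilibrium.

**Example 5.1.** In the binary auction, Mechanism 1 uses three samples. The bet is active only if the first sample shows the bidder's reported value together with an opponent value different from the live one. For an honest bidder, these two opponent values are exchangeable, so the bet is fair. For a liar, their order tends to reflect the direction of the correlation. The other two samples give a noisy reading of that direction and set the sign of the bet against him.

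The samples can also be supplied by other bidders.

**Corollary 5.1.** Suppose $2k$ markets have disjoint sets of bidders and independent type profiles with a common prior in $\mathcal F_\sigma$. Then a BIC and IR mechanism extracts the full surplus in all of them without any samples.

Next, we show that the count in Theorem 5.1 cannot be improved.

**Theorem 5.2.** Consider one item and two bidders, each with $k\ge2$ possible values in $(0,1]$. There is $\sigma>0$ such that no mechanism with at most $2k-2$ samples is BIC and IR and extracts the full surplus on $\mathcal F_\sigma$.

Mechanism 1 makes very large bets. With more samples we can make them much smaller, and we can drop the rank condition. Let $\mathcal C_{\alpha,\gamma}$ be the set of priors in which every type has probability at least $\alpha$, and every belief has $\ell_1$-distance at least $\gamma\in(0,2]$ from the convex hull of that bidder's other beliefs. Every compact family of convex independent priors lies in such a set. Put $M=\max_i|W_i|$ and
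$$m=\big\lceil128\gamma^{-2}\big(M\ln2+\ln(32k/\gamma)\big)\big\rceil .$$

> **Mechanism 2: Small bets.** Run pay-your-report. Then do the following for each bidder $i$, whose report is $\hat v$.
>
> (1) Take $\lceil2m/\alpha\rceil$ samples. For each $v\in V_i$, let $\hat Q_v$ be the empirical distribution of the others' types in the first $m$ samples where $i$ has type $v$. If there are fewer than $m$ such samples, choose $\hat Q_v$ arbitrarily.
>
> (2) Choose $s\in[-1,1]^{W_i}$ to maximize $\min_{v\ne\hat v}\langle\hat Q_v-\hat Q_{\hat v},s\rangle$.
>
> (3) Take $\lceil1/\alpha\rceil$ further samples. If $i$ has type $\hat v$ in one of them, let $w'$ be the others' types in the first such sample, and charge $\frac{16}{\gamma}\big(s(\hat v_{-i})-s(w')\big)$. Otherwise make no bet.

**Theorem 5.3.** Mechanism 2 is BIC and IR and extracts the full surplus on $\mathcal C_{\alpha,\gamma}$. It uses $O\big((M+\log(2k/\gamma))/(\alpha\gamma^2)\big)$ samples, and its bets are at most $32/\gamma$ in absolute value.

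Estimation error affects only how strongly lies are punished. The honest bidder's bet is exactly fair for every $s$. The dependence on $\gamma$ is optimal up to the logarithm.

**Proposition 5.1.** Let $\gamma\le1$. In the binary auction, suppose a mechanism with $T$ samples and payments in $[-B,B]$ is BIC and IR and extracts the full surplus on $\{P_{\gamma/2},P_{-\gamma/2}\}\subseteq\mathcal C_{1/2,\gamma}$. Then
$$(2B+1)\min\{1,\gamma\sqrt T\}\ge\frac1{8\gamma}.$$

We now turn to dominant strategies and assume private values. We start from the VCG mechanism with pivot payments, in which a truthful bidder has utility $g_i(v,w)\in[0,1]$. Define the vector $b_i$ by
$$b_i(v)=\sum_wP_i(v,w)\,g_i(v,w).$$
A bet $\ell(w)$ that ignores the bidder's own report preserves DSIC, and it removes his rent if $P_i\ell=b_i$. We solve this system approximately by a polynomial in $P$.

Given $\varepsilon\in(0,1)$, put $\delta=\varepsilon/(2nk)$ and $d=\lceil\ln(4/\delta)/(2\sigma)\rceil$. Let $R$ be the polynomial of degree at most $d$ with $R(0)=1$ that has the smallest maximum modulus on $[\sigma^2,1]$. Let $q(x)=(1-R(x))/x$.

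> **Mechanism 3: Chebyshev bets.**
>
> (1) Run VCG on the reports.
>
> (2) For each $i$, use $2d$ samples to form an unbiased estimate $\hat\ell_i$ of the polynomial vector $\ell_i=P_i^\top q(P_iP_i^\top)(b_i-\delta\mathbf 1)$.
>
> (3) Charge bidder $i$ the bet $\hat\ell_i(\hat v_{-i})$.

**Theorem 5.4.** Mechanism 3 is DSIC. On $\mathcal F_\sigma$ it is IR and has loss at most $\varepsilon$. It uses at most $\sigma^{-1}\ln(8nk/\varepsilon)+2$ samples.

**Theorem 5.5.** Consider DSIC mechanisms with $T$ samples in the binary auction.

1. No such mechanism is IR and extracts the full surplus on a family with non-empty interior in $\Delta$.
2. If $\sigma\le1/4$ and the mechanism is IR with loss at most $\varepsilon$ on $\mathcal F_\sigma$, then $T+1\ge\frac1{3\sigma}\ln\frac1{8\varepsilon}$.

With a known full-rank prior, Bayesian and dominant-strategy mechanisms earn the same revenue. With samples they separate: in the binary auction, three samples suffice for the former and no fixed number suffices for the latter. Note also that telling $P_{2\sigma}$ from an independent prior takes $\Omega(\sigma^{-2})$ samples. For small $\sigma$, Mechanism 3 extracts almost all the surplus with too few samples to detect the correlation.

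The proofs for this section are in Appendix C.

## 6 Random-size Sampling

The mechanisms above need a lower bound on the correlation. We now show that no such bound is needed when the number of samples $J$ has unbounded support. The reason is that expectations are then no longer restricted to polynomials.

**Lemma 6.1.** Suppose $\Pr[J\ge j]>0$ for every $j$. Let $\mathcal U$ be open in $\Delta$ and let $f:\mathcal U\to\mathbb R$ be continuous. Then some statistic $\hat f$ of the $J$ samples satisfies $\mathbb E_P|\hat f|<\infty$ and $\mathbb E_P\hat f=f(P)$ for all $P\in\mathcal U$.

We apply the lemma to two bets. For a full-rank prior, let
$$\ell_i^*=P_i^\top(P_iP_i^\top)^{-1}b_i .$$
For a convex independent prior and a report $\hat v$, let $z$ be the vector from $Q_{i,\hat v}$ to its Euclidean projection on the convex hull of bidder $i$'s other beliefs, and let
$$y_i^*(\hat v,w)=\frac{2\,\big(z(w)-\langle Q_{i,\hat v},z\rangle\big)}{\|z\|_2^2}.$$

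> **Mechanism 4: Bets for all priors.**
>
> (a) *Dominant-strategy version.* Run VCG and charge bidder $i$ an unbiased estimate of $\ell_i^*(\hat v_{-i})$.
>
> (b) *Bayesian version.* Run pay-your-report and charge bidder $i$ an unbiased estimate of $y_i^*(\hat v_i,\hat v_{-i})$.

**Theorem 6.1.** Suppose $J$ has unbounded support.

1. With private values, Mechanism 4(a) is DSIC. It is IR and extracts the full surplus on the set of all full-rank priors.
2. Mechanism 4(b) is BIC and IR and extracts the full surplus on the set of all convex independent priors.

If $J$ is bounded, no mechanism achieves either guarantee in the auctions of Theorem 5.2.

For example, $J$ may be Poisson with mean $0.01$, so that the seller usually sees no sample at all. The last statement of the theorem is essentially the impossibility of [1], and we include it to show that the condition on $J$ is exact. The proofs are in Appendix D.

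## 7 Discussion

Ignorance of the prior does not by itself prevent full surplus extraction. Our results do rely on the other assumptions of [8, 10]: finitely many types, risk neutrality, and participation before the bets are resolved. The bets in Mechanisms 1, 3 and 4 can be enormous, and Proposition 5.1 shows that some trade-off between bets and samples is unavoidable. We determined it only in its dependence on $\gamma$, and only for bets of order $1/\gamma$.

Several questions remain. Our lower bounds concern two-bidder auctions and rich families of priors, and structured families may need fewer samples. We do not know whether convex independence allows a number of samples independent of $\gamma$, as full rank does. Finally, we have not ruled out untruthful equilibria in the Bayesian mechanisms.

## Broader Impact

This work is theoretical. The mechanisms leave bidders no surplus and expose them to large risks. They are best read as identifying which assumptions protect bidders from a seller who holds data about them.

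## A Mathematical Background

The first lemma is the extremal property of Chebyshev polynomials.

**Lemma A.1 (see [22, Chapter 6]).** Let $0<a<1$ and $\theta=\frac{1+a}{1-a}$. Over real polynomials $R$ of degree at most $d$ with $R(0)=1$, the minimum of $\max_{[a^2,1]}|R|$ equals $2/(\theta^d+\theta^{-d})$.

This minimum lies between $\theta^{-d}$ and $2\theta^{-d}$. We always have $\theta\ge e^{2a}$, and $\theta\le e^{3a}$ when $a\le1/2$.

**Lemma A.2.** Let $k\ge2$ and fix a row index $a$. Let $f$ be a real polynomial in the entries of a $k\times k$ matrix that is non-negative on all matrices with positive entries. Suppose $f$ vanishes on every such matrix whose row $a$ is a combination of the other rows with positive coefficients. Then $\det^2$ divides $f$.

*Proof.* For $\lambda\in\mathbb R^{k-1}$ and a $(k-1)\times k$ matrix $A$, let $\Phi(\lambda,A)$ be the matrix whose row $a$ is $\lambda^\top A$ and whose other rows form $A$. Let $\Omega$ be the non-empty open set of pairs $(\lambda,A)$ with positive entries and $\operatorname{rank}A=k-1$.

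We claim that $\det$ divides every polynomial $h$ that vanishes on $\Phi(\Omega)$. Indeed, $h\circ\Phi$ vanishes on an open set, so it is the zero polynomial. Hence $h$ vanishes on every singular complex matrix whose rows other than $a$ are independent. The determinant is irreducible, so these matrices are Zariski dense in $\{\det=0\}$. The claim follows from the Nullstellensatz.

Thus $f=g\cdot\det$ for a real polynomial $g$. Every point of $\Phi(\Omega)$ is a local minimum of $f$, so $0=\nabla f=g\,\nabla\det$ there. These matrices have rank $k-1$, so $\nabla\det\ne0$. Therefore $g$ vanishes on $\Phi(\Omega)$, and the claim shows that $\det$ divides $g$. ∎

## B Missing proof for Lemma 4.2

Let $X$ and $X'$ be the $k\times k$ matrices whose rows are the unit vectors $e_{v^1},\dots,e_{v^k}$ and $e_{v^{k+1}},\dots,e_{v^{2k}}$. Define the $k\times|W|$ matrices $Y$ and $Y'$ in the same way from the $w^j$. A subscript $C$ denotes restriction to a set of $k$ columns. By the Cauchy–Binet formula,
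$$Z(a,w)=\det(XX'^\top)\det(YY'^\top)=\sum_C\big(\det X\det Y_C\big)\big(\det X'\det Y'_C\big).$$
The two factors in each term depend on disjoint samples, so they are independent.

Write $P_{u,C}$ for row $u$ of $P_C$. The determinant is linear in each row, so
$$\mathbb E[\det X'\det Y_C']=\sum_{a_1,\dots,a_k}\det(e_{a_1};\dots;e_{a_k})\det(P_{a_1,C};\dots;P_{a_k,C})=k!\det P_C .$$
In the same way,
$$\sum_wP(v,w)\,\mathbb E[\det X\det Y_C]=\sum_{a_2,\dots,a_k}\det(e_a;e_{a_2};\dots;e_{a_k})\det(P_{v,C};P_{a_2,C};\dots;P_{a_k,C}).$$
Only the $(k-1)!$ tuples that list $V\setminus\{a\}$ can contribute. If $v\ne a$, the last determinant repeats row $v$ and is zero. If $v=a$, each tuple contributes $\det P_C$. Summing over $C$ and using $\sum_C(\det P_C)^2=D(P)$ proves the lemma. ∎

## C Fixed-size sampling

### C.1 Proof for Theorem 5.1 and Corollary 5.1

Suppose bidder $i$ has type $v$ and reports $\hat v$. The others' types have distribution $Q_{i,v}$ and are independent of the samples. By Lemma 4.2, his expected bet is
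$$2\sigma^{-2k}\,k_i!\,(k_i-1)!\;\frac{D(P_i)}{\pi_i(v)}\,\mathbf 1\{\hat v\ne v\}.$$
On $\mathcal F_\sigma$ we have $D(P_i)\ge\sigma^{2k_i}\ge\sigma^{2k}$ and $0<\pi_i(v)\le1$. So the bet is deterrent, and Lemma 4.3 proves the theorem.

For the corollary, run Mechanism 1 in each market, using the reports of the other $2k-1$ markets as samples. When all other bidders are truthful, a given bidder faces genuine samples that are independent of his market. His effect on the other markets does not enter his utility. ∎

### C.2 Proof for Theorem 5.2

Consider a mechanism with $T$ samples. Let $x_i(\hat v,w;P)$ be the probability that bidder $i$ wins when he reports $\hat v$ and his opponent reports $w$. Let $y_i(\hat v,w;P)$ be his expected payment minus $\hat v\,x_i(\hat v,w;P)$. By Lemma 4.1, both are homogeneous polynomials of degree $T$ in $P$. Define
$$f_i(v,\hat v;P)=\sum_wP_i(v,w)\,y_i(\hat v,w;P),$$
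which is homogeneous of degree $T+1$. Then
$$\pi_i(v)\,U_i(v,\hat v;P)=(v-\hat v)\sum_wP_i(v,w)\,x_i(\hat v,w;P)-f_i(v,\hat v;P).$$

Let $\underline v_1,\underline v_2$ be the bidders' lowest values. Suppose the mechanism is BIC and IR and has zero loss at a full-rank prior $P$. By (1), every type has zero utility and the allocation is efficient. Since values are positive, the item is always sold. Hence

- (a) $f_i(v,v;P)=0$ for all $i,v$;
- (b) $f_i(v,\hat v;P)\ge(v-\hat v)\sum_wP_i(v,w)\,x_i(\hat v,w;P)$ for all $i,v,\hat v$;
- (c) $P(\underline v_1,\underline v_2)\,\big(1-x_1(\underline v_1,\underline v_2;P)-x_2(\underline v_2,\underline v_1;P)\big)=0$.

**Claim C.1.** No polynomials $x_i,y_i$ with $x_i\ge0$ on $\Delta$ satisfy (a)–(c) at every full-rank prior.

*Proof.* Full-rank priors are dense, so (a)–(c) would hold at the uniform prior. There all rows of $P_i$ are equal, so $f_i(v,\underline v_i)=f_i(\underline v_i,\underline v_i)=0$. Taking $v>\underline v_i$ in (b) gives $x_i(\underline v_i,w)=0$ for both bidders and all $w$. This contradicts (c). ∎

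Now suppose the theorem is false. Then for every $j$ some mechanism with $T=2k-2$ samples works on $\mathcal F_{1/j}$, since extra samples can be ignored. Let $x^{(j)},y^{(j)}$ be its tuples of polynomials. They lie in a fixed finite-dimensional space, which we equip with the supremum norm on $\Delta$. We have $\|x^{(j)}\|\le1$, and each full-rank prior belongs to $\mathcal F_{1/j}$ for all large $j$.

If $\|y^{(j)}\|$ had a bounded subsequence, a limit point of $(x^{(j)},y^{(j)})$ would contradict Claim C.1. So $\|y^{(j)}\|\to\infty$. Along a subsequence, $y^{(j)}/\|y^{(j)}\|$ converges to some $y^\circ\ne0$. Define $f_i^\circ$ from $y^\circ$ as above. The right side of (b) is bounded by $1$ in absolute value. Dividing (a) and (b) by $\|y^{(j)}\|$ and passing to the limit gives
$$f_i^\circ(v,v;P)=0,\qquad f_i^\circ(v,\hat v;P)\ge0$$
at every full-rank prior. By continuity and homogeneity, these relations hold for all non-negative matrices.

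Fix $i$ and $\hat v$. Suppose $P_i$ has positive entries and $P_i(\hat v,\cdot)=\sum_{v\ne\hat v}\lambda_vP_i(v,\cdot)$ with all $\lambda_v>0$. Then
$$\sum_{v\ne\hat v}\lambda_vf_i^\circ(v,\hat v;P)=f_i^\circ(\hat v,\hat v;P)=0,$$
so every term vanishes. By Lemma A.2, $\det^2$ divides each $f_i^\circ(v,\hat v;\cdot)$. These polynomials have degree at most $2k-1$, while $\det^2$ has degree $2k$. So they are all zero.

Thus $P_i\,y_i^\circ(\hat v,\cdot\,;P)=0$ for all $P$. Invertible matrices are dense, so $y^\circ=0$, a contradiction. ∎

### C.3 Proof for Theorem 5.3

Fix $P\in\mathcal C_{\alpha,\gamma}$, a bidder, and a report $\hat v$, and drop the bidder's index.

We first bound the estimation error. Each type occurs at least $2m$ times in expectation in step (1). By the Chernoff bound, it occurs fewer than $m$ times with probability at most $e^{-m/4}\le\gamma/(32k)$. By Hoeffding's inequality and a union bound over subsets of $W$, the empirical distribution of $m$ draws from $Q_v$ has $\ell_1$-error above $\gamma/8$ with probability at most $2^Me^{-m\gamma^2/128}\le\gamma/(32k)$. So the event
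$$\mathcal E=\{\|\hat Q_v-Q_v\|_1\le\gamma/8\text{ for all }v\}$$
has probability at least $1-\gamma/16$.

By the minimax theorem, $\max_{\|s\|_\infty\le1}\min_{v\ne\hat v}\langle Q_v-Q_{\hat v},s\rangle$ equals the $\ell_1$-distance from $Q_{\hat v}$ to the convex hull of the other beliefs. It is therefore at least $\gamma$. On $\mathcal E$, replacing the beliefs by their estimates changes each inner product by at most $\gamma/4$. So on $\mathcal E$ the vector chosen in step (2) satisfies $\langle Q_v-Q_{\hat v},s\rangle\ge\gamma/2$ for all $v\ne\hat v$. Off $\mathcal E$ this inner product is at least $-2$. Since $\gamma\le2$,
$$\langle Q_v-Q_{\hat v},\mathbb Es\rangle\ge\Big(1-\frac\gamma{16}\Big)\frac\gamma2-\frac\gamma8\ge\frac\gamma4\qquad\text{for all }v\ne\hat v .$$

Step (3) finds a sample with some probability $\beta\ge1-1/e>1/2$. Given that it does, $w'$ has distribution $Q_{\hat v}$ and is independent of $s$. The expected bet of type $v$ is thus
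$$\frac{16\beta}{\gamma}\,\langle Q_v-Q_{\hat v},\mathbb Es\rangle .$$
This is $0$ if $v=\hat v$ and at least $2$ otherwise, so Lemma 4.3 applies. The same samples serve all bidders, and the bounds on their number and on the bets follow from the description of the mechanism. ∎

### C.4 Proof for Proposition 5.1

Use the notation of Appendix C.2. Let $G$ be the statistic of the samples whose expectation is $\sum_i\big(y_i(L,H;P)-y_i(L,L;P)\big)$, obtained by averaging only over the mechanism's own randomness. Then $|G|\le4B+2$.

Let $\rho=\pm\gamma/2$. Under $P_\rho$, the difference $Q_{i,H}-Q_{i,L}$ equals $-\rho$ at $L$ and $\rho$ at $H$. Also $Q_{i,H}(L)\ge1/4$. Conditions (a) and (b) with $v=H$ and $\hat v=L$ give
$$\rho\,\big(y_i(L,H;P_\rho)-y_i(L,L;P_\rho)\big)\ge\tfrac18\,x_i(L,L;P_\rho).$$
Summing over the bidders and using (c) gives $\rho\,\mathbb E_{P_\rho}G\ge1/8$. Hence the expectations of $G$ under the two priors differ by at least $1/(2\gamma)$.

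The KL divergence between the two priors is $|\rho|\ln\frac{1+|\rho|}{1-|\rho|}\le3\gamma^2/4$. By Pinsker's inequality, the two laws of the samples have total variation distance at most $\min\{1,\gamma\sqrt T\}$. Therefore $2(4B+2)\min\{1,\gamma\sqrt T\}\ge1/(2\gamma)$. ∎

### C.5 Proof for Theorem 5.4

The polynomial $q$ has degree at most $d-1$, and $b_i$ is linear in $P$. So $\ell_i$ has degree at most $2d$, and the estimate exists by Lemma 4.1. The number of samples is $2d\le\sigma^{-1}\ln(8nk/\varepsilon)+2$. The bet does not depend on the bidder's own report, so the mechanism is DSIC. It is also efficient.

Fix $P\in\mathcal F_\sigma$. The vector with entries $r_i(v)=\pi_i(v)U_i(v,v;P)$ is
$$r_i=b_i-P_i\ell_i=\delta\mathbf 1+R(P_iP_i^\top)(b_i-\delta\mathbf 1).$$
The entries of $P_i$ are non-negative and sum to one, so the eigenvalues of $P_iP_i^\top$ lie in $[\sigma^2,1]$. By Lemma A.1, the operator norm of $R(P_iP_i^\top)$ is at most $2e^{-2\sigma d}\le\delta/2$. Moreover $\|b_i-\delta\mathbf 1\|_2\le1+\delta\sqrt k\le2$.

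Hence every entry of $r_i$ lies in $[0,2\delta]$. This proves IR, and by (1) the loss is at most $2nk\delta=\varepsilon$. ∎

### C.6 Proof for Theorem 5.5

Let $r_{i,v}(P)=\pi_i(v)U_i(v,v;P)$, taken to be zero if $\pi_i(v)=0$, and define
$$F(P)=\mathrm{Ineff}(P)+\sum_{i=1}^2\big(r_{i,H}(P)-r_{i,L}(P)\big).$$
Each of the five terms is an expectation over the live profile and $T$ samples. So $F$ is a polynomial of degree at most $T+1$. At a prior where the mechanism is IR and has loss at most $\varepsilon$, the five terms are non-negative and sum to at most $\varepsilon$ by (1). Hence $|F|\le\varepsilon$ there.

Now evaluate $F$ at the uniform prior $P_0$, where we do not assume IR. By DSIC, for every opponent report and all samples, the utility of type $H$ exceeds that of type $L$ by at least half the winning probability of type $L$. Both types have the same belief under $P_0$, so
$$r_{i,H}(P_0)-r_{i,L}(P_0)\ge\tfrac18\,x_i(L,L;P_0).$$
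The profile $(L,L)$ alone contributes $\frac18\big(1-x_1(L,L;P_0)-x_2(L,L;P_0)\big)$ to $\mathrm{Ineff}(P_0)$. Adding these bounds gives $F(P_0)\ge1/8$.

For part 1, $F$ would vanish on an open subset of $\Delta$ and hence on all of $\Delta$. This contradicts $F(P_0)\ge1/8$.

For part 2, write $\frac12\big(F(P_\rho)+F(P_{-\rho})\big)=G(\rho^2)$, where $G$ is a polynomial of degree at most $(T+1)/2$. By Example 3.1, $|G|\le\varepsilon$ on $[4\sigma^2,1]$, while $G(0)\ge1/8$. Lemma A.1 with $a=2\sigma\le1/2$ gives
$$\tfrac18\le G(0)\le\varepsilon\,e^{3\sigma(T+1)} .$$
Taking logarithms completes the proof. ∎

## D Random-size sampling

### D.1 Proof for Lemma 6.1

Call a function on $\Delta$ *simple* if it is the expectation of a non-negative statistic of a fixed finite number of samples.

First let $g$ be continuous and strictly positive on $\Delta$, and let $\hat P$ be the empirical distribution of the samples. As the sample size grows, $\mathbb E_P\,g(\hat P)/2$ converges to $g(P)/2$ uniformly in $P$. So some simple function $s$ satisfies $g/4\le s\le3g/4$. The remainder $g-s$ is continuous, strictly positive and at most $3g/4$. Repeating this step writes $g$ as a countable sum of simple functions.

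Next let $f\ge0$ be continuous on $\mathcal U$. Take a continuous partition of unity $\psi_1,\psi_2,\dots$ on $\mathcal U$ whose members have compact support in $\mathcal U$. Each $\psi_lf$ extends by zero to a continuous function on $\Delta$, so the first step applies to $\psi_lf+2^{-l}$. Summing over $l$, we obtain
$$f(P)+1=\sum_j\mathbb E_P[A_j]\qquad\text{for all }P\in\mathcal U,$$
where $A_j\ge0$ is a statistic of the first $n_j$ samples. By adding unused samples we may assume $n_1<n_2<\cdots$. Define
$$\hat f=-1+\sum_{j:\,n_j\le J}\frac{A_j}{\Pr[J\ge n_j]} .$$
This is a finite sum that uses only the available samples. Since $J$ is independent of the samples, monotone convergence gives $\mathbb E_P\hat f=f(P)$. Since $\hat f\ge-1$, it is integrable.

For general $f$, apply this construction to its positive and negative parts and subtract. ∎

### D.2 Proof for Theorem 6.1

For part 1, $\ell_i^*$ is continuous on the open set of full-rank priors, so Lemma 6.1 provides the estimates. The bet ignores the bidder's own report, so the mechanism is DSIC and efficient. Since $P_i\ell_i^*=b_i$, every type has zero expected utility. By (1), the loss is zero.

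For part 2, the Euclidean projection onto the convex hull of finitely many points depends continuously on those points and on the projected point. Also $z\ne0$ at every convex independent prior. So $y_i^*$ is continuous on the open set of these priors, and Lemma 6.1 provides the estimates. The expected bet of type $v$ who reports $\hat v$ is
$$\frac{2\,\langle Q_{i,v}-Q_{i,\hat v},z\rangle}{\|z\|_2^2}.$$
This is zero for $v=\hat v$. For $v\ne\hat v$, the optimality condition for the projection gives $\langle Q_{i,v}-Q_{i,\hat v}-z,\,z\rangle\ge0$, so the expected bet is at least $2$. Lemma 4.3 applies.

Finally, suppose $J$ is bounded. Then the winning probabilities and expected payments of any mechanism are polynomials in $P$. Either guarantee would imply conditions (a)–(c) of Appendix C.2 at every full-rank prior, which Claim C.1 rules out. ∎
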